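\documentclass[onecolumn,preprintnumbers,amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{Further comment on: ``Possible Relation between the Cosmological Constant and Standard Model Parameters''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hertzberg and Loeb have linked the cosmological constant to the mass $m$ and charge of the electron through a thought experiment in which an electron detects one unit of charge on a black hole of mass $M=\alpha/(bm)$, with $b\gtrsim1$. Hod objected that pair production requires $b\lesssim0.17$. They replied that the black hole need hold its charge only temporarily. We derive two stronger results from explicit bounds on the Dirac equation in the black-hole spacetime. First, the charge can last a Hubble time only if $b<2.3\times10^{-3}$. Second, the temporary version of the experiment fails as well. For every state of the probe whose energies are low enough for the electric interaction to dominate gravity, the charge alters that state with probability below $0.14$ before it is lost. For the parameters favored by Hertzberg and Loeb the bound is a few percent.
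\end{abstract}
\maketitle

Hertzberg and Loeb \cite{HL} have suggested that the observed vacuum energy density, about $10^{-123}$ in Planck units, follows from the requirement that the smallest electric charge of a black hole be measurable in de Sitter space. Their measurement consists in appreciably changing the state of one semi-relativistic electron, which is scattered off a black hole of charge $e$. They take the electric interaction to be $b$ times the gravitational one, which fixes the black-hole mass \cite{Units},
\begin{equation}\label{mass}
M=\frac{\alpha}{bm}\ ,\qquad b\gtrsim1\ .
\end{equation}
They then compare the evaporation time of this black hole with the duration $2t_{\rm H}$ of the experiment, where $t_{\rm H}$ is the Hubble time. The observed vacuum energy is recovered for $b$ of about $8$.

Hod \cite{Hod} observed that the electric field at the horizon stays below the Schwinger critical field only if $b\lesssim0.17$, in conflict with (\ref{mass}). The revised version of \cite{HL} answers that the black hole may be neutral for most of the experiment: it absorbs a charge, the probe detects that charge, and the charge is then emitted again. The Schwinger criterion says nothing about this version, and neither paper computes how long the charge stays or how much it affects the probe.

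In this note we bound both quantities. We show that a charge which lasts a Hubble time requires
\begin{equation}\label{res1}
b<2.3\times10^{-3}\ ,
\end{equation}
which is about $70$ times stronger than the condition of \cite{Hod}. We then consider a temporary charge, and a probe whose energy does not exceed $E$. We assume
\begin{equation}\label{adm}
ME\leq\alpha\ ,\qquad\text{that is,}\qquad E\leq bm\ ,
\end{equation}
which is the requirement that the electric interaction $\alpha/r$ be at least as strong as the gravitational interaction $ME/r$. We show that the probability $D$ for the charge to change the state of the probe obeys
\begin{equation}\label{res2}
D<0.14\,\frac{E}{bm}\ .
\end{equation}
This holds for every incoming wave packet, whatever its angular momentum and however slowly it moves.

We work in the standard semiclassical approximation. Since $e/M\ll1$ and $M/t_{\rm H}\ll1$ \cite{Hod}, we use the Schwarzschild metric with a test Coulomb field. The probe obeys the one-particle Dirac equation. The rapid discharge of small black holes has been known since the work of Carter and Gibbons \cite{CG}. Following Page \cite{Page77}, we describe it as a sequence of random Hawking emissions (for the relation of this description to QED, see \cite{Vas}). The time $\tau$ spent in the state $Q=e$ is then exponentially distributed, with a rate no smaller than the electron and positron contribution \cite{Haw,Page77}
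\begin{equation}\label{rate}
R=\sum_{e^\pm}\sum_{\kappa=\pm1,\pm2,\dots}2|\kappa|\int_m^\infty\frac{d\omega}{2\pi}\,
\frac{T_\kappa(\omega)}{\exp[8\pi(M\omega-\epsilon/2)]+1}\ .
\end{equation}
Here $T_\kappa$ is the transmission probability, and $\epsilon/r$ is the electrostatic energy of the emitted lepton. We allow any $0\leq\epsilon\leq\alpha$ for positrons and any $-2\alpha\leq\epsilon\leq0$ for electrons, so it does not matter whether the black-hole charge is evaluated before or after the emission.

We begin by putting the radial Dirac equation in a convenient form. We set $M=1$, restoring it in final results, and write
\begin{equation}
f=1-\frac2r\ ,\quad dx=\frac{dr}{f}\ ,\quad \ell=\frac{r}{\sqrt f}\ ,\quad U=m\sqrt f\ ,\quad \Omega=\omega-\frac\epsilon r\ .
\end{equation}
A partial wave $\psi=(F,G)^{\rm T}\in L^2(dx)$ evolves with the Hamiltonian $H_0+\epsilon/r$, where \cite{BW}
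\begin{equation}
H_0=-i\sigma_2\partial_x+\frac{\kappa}{\ell}\,\sigma_1+U\sigma_3\ .
\end{equation}
Define $s>0$ by $r=1+\cosh s$, and let a prime denote $d/ds$. Then $\sqrt f=\tanh(s/2)$, $(\sqrt f)'=1/r$, $r'=r\sqrt f$ and $dx=\ell\,ds$. A mode of frequency $\omega$ satisfies
\begin{equation}\label{FG}
F'=-\kappa F+\ell(\Omega+U)G\ ,\qquad G'=\kappa G-\ell(\Omega-U)F\ .
\end{equation}
We shall only need $\omega>\max(m,\epsilon)$. In this range
\begin{equation}\label{p}
p^2\equiv\ell^2(\Omega^2-U^2)=(\omega^2-m^2)r^2+2\omega(\omega-\epsilon)r+\frac{(2\omega-\epsilon)^2}{f}
\end{equation}
is a positive convex function of $r$ which diverges at both ends. The derivative of $U/\Omega$ has the sign of $\omega r-\epsilon(r-1)>0$. Hence $\gamma\equiv\frac12\,{\rm artanh}(U/\Omega)$ increases from $0$ to $\frac12\,{\rm artanh}(m/\omega)$.

Let $n=|\kappa|$. Put $(u,v)=({\rm e}^{-\gamma}F,{\rm e}^{\gamma}G)$ for $\kappa<0$, and $(u,v)=({\rm e}^{\gamma}G,-{\rm e}^{-\gamma}F)$ for $\kappa>0$. Equation (\ref{FG}) becomes
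\begin{equation}
u'=ku+pv\ ,\qquad v'=-kv-pu\ ,\qquad k=n+\gamma'\,{\rm sgn}\,\kappa\ .
\end{equation}
The bilinears $\rho=|u|^2+|v|^2$, $P=|u|^2-|v|^2$ and $S=2\,{\rm Re}(\bar uv)$ therefore obey
\begin{equation}\label{bloch}
\rho'=2kP\ ,\qquad P'=2k\rho+2pS\ ,\qquad S'=-2pP\ .
\end{equation}
We take the mode that comes in from infinity with unit flux. Its conserved current is $\psi^\dagger\sigma_2\psi=-T$. It is purely ingoing at the horizon, and it has reflected flux $1-T$ at infinity. Thus
\begin{equation}\label{bc}
\rho^2-P^2-S^2=T^2\ ,\qquad (\rho,P,S)\big|_{s=0}=(T,0,0)\ ,\qquad \rho\big|_{s=\infty}=2-T\ .
\end{equation}

We next derive a lower bound on $T$ for $n=1$. It is of the type introduced by Visser \cite{Visser}, adapted here to the long-range mass and Coulomb terms. Fix $\theta_0>0$, define $\theta(s)$ by $\tanh\theta=\min(1/p,\tanh\theta_0)$, and let $K=\rho\cosh\theta+S\sinh\theta$. Equation (\ref{bloch}) gives
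\begin{equation}
K'=\theta'(\rho\sinh\theta+S\cosh\theta)+2P(k\cosh\theta-p\sinh\theta)\ .
\end{equation}
Since $(\rho\sinh\theta+S\cosh\theta)^2+P^2=K^2-T^2$, it follows that
\begin{equation}
\big[{\rm arccosh}(K/T)\big]'\leq|\theta'|+2\cosh\theta_0\big[(1-p\tanh\theta_0)_++\gamma'\big]\ ,
\end{equation}
where $(\cdot)_+$ is the positive part. By the convexity of (\ref{p}), $\theta$ vanishes at both ends and has total variation at most $2\theta_0$. The ratio $K/T$ runs from $1$ to $(2-T)/T$, so integration yields
\begin{equation}\label{Tbound}
T\geq{\rm sech}^2\Theta\ ,\qquad
\Theta=\theta_0+\cosh\theta_0\left[\int_0^\infty(1-p\tanh\theta_0)_+\,ds+\frac12\,{\rm artanh}\frac m\omega\right].
\end{equation}

We can now prove (\ref{res1}). Suppose that $b\geq2.3\times10^{-3}$, so that $m\leq3.173$. Keep in (\ref{rate}) only the modes with $\kappa=\pm1$ and $\omega\geq3.2$. Equation (\ref{p}) gives
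\begin{equation}
p^2\geq(\omega-\alpha)^2\,\frac{2r^2}{r-2}\geq16(\omega-\alpha)^2>12^2\ .
\end{equation}
With $\tanh\theta_0=1/12$ the integral in (\ref{Tbound}) vanishes, and we find $\Theta<1.46$ and $T>0.19$. The Fermi factor is at least $({\rm e}^{8\pi\omega}+1)^{-1}$ for positrons, and at least ${\rm e}^{-8\pi\alpha}>0.83$ times this for electrons. Therefore
\begin{equation}\label{R1}
MR\geq\frac2\pi\times1.83\times0.19\int_{3.2}^\infty\frac{d\omega}{{\rm e}^{8\pi\omega}+1}>10^{-37}\ .
\end{equation}
Evaporation only increases $b$, so (\ref{R1}) remains valid as the black hole shrinks. Since $t_{\rm H}/M>1.3\times10^{38}$, the charge survives for the time $2t_{\rm H}$ with probability less than ${\rm e}^{-26}$. This establishes (\ref{res1}) \cite{Sharp}. In particular, the interval $2.3\times10^{-3}\leq b\lesssim0.17$ passes the Schwinger test but is excluded by thermal emission.

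For $b\geq1$, that is $m\leq\alpha$, we need a much more accurate bound on the rate. Put $y=\omega-\frac12\max(\epsilon,0)-0.0004$. For $y\geq0.1$ we have $p\geq\ell\,[(y+0.0004)^2-\alpha^2]^{1/2}\geq y\ell$. Choosing $\tanh\theta_0=2/3$ in (\ref{Tbound}) gives
\begin{equation}\label{Thy}
\Theta\leq\Theta_y\equiv\frac{\ln5}{2}+\frac3{\sqrt5}\left[A(y)+\frac12\,{\rm artanh}\frac\alpha y\right],\qquad
A(y)=\int_0^\infty\Big(1-\frac{2y\ell}3\Big)_+ds\ .
\end{equation}
If $2<r_1<r_2$ are the roots of $4y^2r^3=9(r-2)$, the integral is elementary:
\begin{equation}
A(y)=\Big[{\rm arccosh}(r-1)-\frac{2y}3\big(r+2\ln(r-2)\big)\Big]_{r_1}^{r_2}\ .
\end{equation}
Let $g(y)={\rm sech}^2\Theta_y\big/\big({\rm e}^{8\pi(y+0.0004)}+1\big)$. The integrand of (\ref{rate}) is at least $g$ for positrons and at least $0.83\,g$ for electrons. The formulas above give the following values.
\begin{center}
\begin{tabular}{c|cccc}
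$y$ & $0.10$ & $0.15$ & $0.20$ & $0.25$\\ \hline
$r_1$ & $2.0376$ & $2.0915$ & $2.1856$ & $2.3696$\\
$r_2$ & $13.877$ & $8.789$ & $6.164$ & $4.453$\\
$A\leq$ & $1.418$ & $0.787$ & $0.366$ & $0.098$\\
${\rm sech}^2\Theta_y\geq$ & $0.0159$ & $0.0865$ & $0.248$ & $0.448$\\
$10^3g\geq$ & $1.18$ & $1.93$ & $1.60$ & $0.826$
\end{tabular}
\end{center}
The function $\Theta_y$ is convex and decreasing, so $\ln g$ is concave. The integral of $g$ between two adjacent entries is therefore at least $0.05$ times their geometric mean. The range $y\geq0.25$ adds at least $g(0.25)/8\pi$. Hence $\int_{0.1}^\infty g\,dy>2.53\times10^{-4}$, and $MR>(2/\pi)\times1.83\times2.53\times10^{-4}$. The mean lifetime of the charge thus satisfies \cite{PageRate}
\begin{equation}\label{tau}
\langle\tau\rangle<3400\,M<\frac{25}{bm}\qquad(b\geq1)\ .
\end{equation}
This is less than $4\times10^{-20}$ s. Requiring $\langle\tau\rangle\geq t_{\rm H}$ would give a vacuum energy density $3/(8\pi t_{\rm H}^2)>3\times10^{-49}$, which is $74$ orders of magnitude too large.

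It remains to decide whether the probe can register the charge within the time (\ref{tau}), as the revised experiment requires. In that experiment the stay of the charge ends with a positron emission. Conditioning on the type of the first emission does not change the distribution of the waiting time, so (\ref{tau}) applies.

We model the episode as follows. For $b\geq1$ the Hawking temperature exceeds $5m$, and we let changes of the field travel at the speed of light, inward and outward from the photon sphere $x_0=x(r=3)$. The stay of the charge on the black hole then produces a Coulomb field in the region
\begin{equation}
0<w<\tau\ ,\qquad w=t-h(x)\ ,\qquad h=|x-x_0|\ .
\end{equation}
This field is the signal to be detected \cite{Model}. In the gauge in which the vector potential is proportional to $dw$, the Hamiltonian of the probe is
\begin{equation}
H=H_0+V\Pi\ ,\qquad \Pi=1-\sigma_2\,\partial_xh\geq0\ ,\qquad
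V=-\frac\alpha r\,{\bf 1}_{\{0<w<\tau\}}\ .
\end{equation}

Let $\psi$ and $\psi_0$ be the states that evolve from the same normalized incoming packet under $H$ and $H_0$, respectively. The difference $\phi=\psi-\psi_0$ vanishes for $w<0$ and obeys
\begin{equation}\label{cont}
\partial_t|\phi|^2+\partial_x(\phi^\dagger\sigma_2\phi)=2\,{\rm Im}(\phi^\dagger V\Pi\psi_0)\ .
\end{equation}
Here and below a sum over partial waves is understood. Fix a final time $t_f$, and let $\Phi(w)$ be the flux of $\phi$ through the surface $t=\min(w+h,t_f)$. On the part $t<t_f$ of this surface the flux density is $\phi^\dagger\Pi\phi$. Equation (\ref{cont}) and the Cauchy--Schwarz inequality therefore give
\begin{equation}
\frac{d\Phi}{dw}\leq2\sqrt\Phi\,\Big(\int V^2\,\psi_0^\dagger\Pi\psi_0\,dx\Big)^{1/2},
\end{equation}
where the integral is taken at fixed $w$. We integrate over $0<w<\tau$ and apply the Cauchy--Schwarz inequality once more. We then extend the time integral to the whole line and use Plancherel's theorem. The result is
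\begin{equation}\label{duh}
\|\phi(t_f)\|^2\leq\alpha^2\tau\int dt\int\frac{dx}{r^2}\,\psi_0^\dagger\Pi\psi_0
\leq\alpha^2\tau\sup_{\kappa,\ m<\omega\leq E}I\ ,
\end{equation}
with
\begin{equation}\label{I}
I=\int_0^\infty{\cal I}\,ds\ ,\qquad {\cal I}=\frac{\varrho+T\,{\rm sgn}(r-3)}{r\sqrt f}\ ,\qquad \varrho=|F|^2+|G|^2\ .
\end{equation}
The quantities in (\ref{I}) refer to the unit-flux mode (\ref{bc}) with $\epsilon=0$.

We now prove that
\begin{equation}\label{smooth}
I<104\,\omega\qquad\text{for all $\kappa$ and all $m<\omega\leq\alpha$}\ .
\end{equation}
This is a smoothing estimate in the sense of Kato, and we obtain it with multipliers in the manner of Morawetz \cite{KM}. What we need beyond the general method is an explicit constant that is uniform down to $\omega=m$. Introduce
\begin{equation}
\xi=\frac{p\sqrt f}{n}=\frac rn\sqrt{\omega^2-U^2}\leq\frac{\alpha r}{n}\ ,\qquad
X=\Big(1-\frac{m^2}{\omega^2}\Big)\frac{r-2}2\ ,\qquad \nu=\frac X{1+X}\in[0,f]\ .
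\end{equation}
From $(n\xi)^2=2\omega^2r(1+X)$ and $X'=X/\sqrt f$ one finds
\begin{equation}
\eta\equiv\frac{\xi'}\xi=\frac12\Big(\sqrt f+\frac\nu{\sqrt f}\Big)\ ,\qquad
\gamma'=\frac m{4\omega}(1-\nu)\ ,\qquad \nu'=\frac{\nu(1-\nu)}{\sqrt f}\ .
\end{equation}
In particular $\xi$ increases from $2\omega/n$ to infinity. Using $5\alpha/4<0.0092$, we obtain
\begin{equation}\label{basic}
\frac{\sqrt f\,(1+\nu)}2\leq\eta\leq\frac{1+\nu}2\ ,\qquad
\Big|\frac kn-1\Big|\leq\frac{1-\nu}4\ ,\qquad
d\equiv\frac{|(k\sqrt f)'|}n\leq\frac{\nu(1-\nu)}4+\frac{0.0092}\xi\ .
\end{equation}

We first bound ${\cal I}$ in terms of $\rho$. For $r\geq3$ we use $T\leq\rho$ and $\varrho\leq{\rm e}^{2\gamma}\rho=r(\omega+U)\rho/(n\xi)$, together with $U+\sqrt{\omega^2-U^2}\leq\sqrt2\,\omega$. For $r\leq3$ we write $\varrho=T\cosh\chi$. Equation (\ref{FG}) gives $\chi'\leq2\sqrt{n^2+m^2r^2}\leq2.001\,n$. Since $\tanh(Na)\leq N\tanh a$ for $N\geq1$ and $a\geq0$, it follows that $\varrho-T\leq\varrho\tanh(\chi/2)\leq2.001\,n\sqrt f\,\varrho$. Altogether,
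\begin{equation}\label{weight}
{\cal I}\leq3.16\,\frac{\omega\rho}\xi\quad(r\leq3)\ ,\qquad
{\cal I}\leq\frac{1+\sqrt2}{\sqrt f}\,\frac{\omega\rho}\xi\quad(r\geq3)\ .
\end{equation}
The same argument applied to (\ref{bloch}) gives ${\rm arccosh}(\rho/T)\leq(2n+\frac12)s$, and hence
\begin{equation}\label{Sb}
|S|\leq(4n+1)\sqrt f\,\rho\ .
\end{equation}

With $z=\xi^2/2$, our two multipliers are
\begin{equation}
{\cal E}=\xi\rho+\frac{k\sqrt f}nS\ ,\qquad \Psi=\frac{5(1-z)}{n\xi}P+17\,{\cal E}\ .
\end{equation}
By (\ref{bloch}) their derivatives satisfy
\begin{align}
{\cal E}'&=\eta\xi\rho+\frac{(k\sqrt f)'}nS\geq(\eta\xi-d)\rho\ ,\label{Ep}\\
\xi\Psi'&=5\Big[\frac{2k}n(1-z)\rho-\frac\eta n(1+z)P+\frac{2\xi(1-z)}{\sqrt f}S\Big]+17\,\xi{\cal E}'\ .\label{Pp}
\end{align}
We treat three regions in turn.

(a) For $r\leq20$ we have $\xi\leq\alpha r<0.146$. By (\ref{basic}), the first two terms in the bracket of (\ref{Pp}) add up to at least $(1-3z)\rho$, and $\xi{\cal E}'\geq-(\xi/16+0.0092)\rho$. Thus
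\begin{equation}
\xi\Psi'\geq(4.84-2.2\,\alpha r)\rho-\frac{10\,\xi|S|}{\sqrt f}\ .
\end{equation}
For $r\leq3$, Eq. (\ref{Sb}) bounds the last term by $150\,\alpha\rho$, so $\xi\Psi'>3.6\,\rho$. For $3\leq r\leq20$ we have $\xi\Psi'\geq(4.84-12.2\,\alpha\ell)\rho$. The function $12.2\,\alpha\ell+(1+\sqrt2)/\sqrt f$ is convex in $r$ and is below $4.65$ at both $r=3$ and $r=20$. Comparison with (\ref{weight}) shows that ${\cal I}\leq\omega\Psi'$ throughout this region.

(b) For $r\geq20$ and $\xi\leq\sqrt2$ we have $f\geq0.9$ and $z\leq1$. Since $P^2+S^2\leq\rho^2$, the sum of the last two terms in the bracket of (\ref{Pp}) is bounded in magnitude by
\begin{equation}
\rho\left[\frac{(1+\nu)^2(1+z)^2}4+\frac{80}9z(1-z)^2\right]^{1/2}
\leq\rho\left[\frac{(1+\nu)(1+z)}2+\beta\right],\qquad\beta=0.43+1.2z\ .
\end{equation}
The last step follows from $\beta(\beta+1+z)\geq\frac{80}9z(1-z)^2$. For $z\leq1/4$ the difference of the two sides of this inequality exceeds $0.61-6.23z+18.1z^2>0$. For $z\geq1/4$ the left side exceeds $1.44$ and the right side is below $1.32$. Using (\ref{basic}) and $17\sqrt f>16$, we obtain
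\begin{align}
\frac{\xi\Psi'}\rho&\geq5[1-(2+\nu)z-\beta]+16(1+\nu)z-4.25\,\xi\nu(1-\nu)-0.157\nonumber\\
&=2.693+\nu\big[5.5\,\xi^2-4.25\,\xi(1-\nu)\big]\nonumber\\
&\geq2.693-0.822\,\nu(1-\nu)^2>2.57>\frac{1+\sqrt2}{\sqrt f}\ .
\end{align}
Hence ${\cal I}\leq\omega\Psi'$ here as well.

(c) For $\xi\geq\sqrt2$ we have $r>193$ and $\sqrt f>0.994$. Equations (\ref{basic}) and (\ref{Ep}) give ${\cal E}'\geq0.49\,\xi\rho$, so ${\cal I}\leq5\,\omega{\cal E}'/\xi^2$. They also give
\begin{equation}
(\xi+\sqrt2)^2\Big(\frac{\cal E}{\xi+\sqrt2}\Big)'
\geq\xi\rho\Big[\eta\Big(\sqrt2-\frac kn\Big)-2d\Big]
\geq\xi\rho\,(0.068-0.3\,\nu+0.62\,\nu^2)>0\ .
\end{equation}
By (\ref{bc}), the increasing function ${\cal E}/(\xi+\sqrt2)$ tends to $2-T$. Therefore ${\cal E}\leq2(\xi+\sqrt2)$ in this region.

Let ${\cal E}_1\leq4\sqrt2$ be the value of ${\cal E}$ at $\xi=\sqrt2$, where $\Psi=17{\cal E}_1$. At the horizon $\Psi=17\xi T\geq0$. Adding the three regions, and integrating by parts in the third, we find
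\begin{equation}
\frac I\omega\leq17{\cal E}_1-\frac52{\cal E}_1+10\int_{\sqrt2}^\infty\frac{{\cal E}\,d\xi}{\xi^3}\leq58\sqrt2+15\sqrt2<104\ ,
\end{equation}
which proves (\ref{smooth}).

The probability of finding the probe outside the state $\psi_0$ that it would have had without the charge is $1-|\langle\psi_0|\psi\rangle|^2\leq\|\phi\|^2$. We denote its average over $\tau$ by $D$. Equations (\ref{tau}), (\ref{duh}) and (\ref{smooth}) give
\begin{equation}\label{final}
D\leq104\,\alpha^2E\langle\tau\rangle<104\times3400\,\alpha^3\,\frac{ME}\alpha<0.14\,\frac E{bm}\ ,
\end{equation}
which is (\ref{res2}). By Helstrom's bound \cite{Hel}, no measurement on the probe can tell the charged history from the neutral one, at equal prior odds, with success probability above $(1+\sqrt D)/2$. This is below $0.69$ for every probe that obeys (\ref{adm}). For $b=8$ and $E=2m$ one has $D<0.035$, and the success probability is below $0.6$, compared with $0.5$ for a blind guess.

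The bound (\ref{final}) concerns the experiment proposed in \cite{HL}, with one probe and one stay of the charge. It does not exclude other procedures, such as accumulating statistics from many probes or collecting the emitted leptons, but the criterion (\ref{mass}) was not derived for those. For the proposed experiment, both versions fail. A lasting charge requires $b<2.3\times10^{-3}$. A temporary charge usually leaves the probe unchanged, and increasing $b$ at fixed probe energy only tightens the bound. The revised argument of \cite{HL} therefore does not supply the sharp measurement on which its relation for the cosmological constant rests.

\begin{thebibliography}{99}
\bibitem{Sharp} A geometric-optics estimate, with $T=1$ for $n\leq4Mm$ and $T=0$ otherwise, gives $R\approx(4Mm^2/\pi^2)\,{\rm e}^{-8\pi Mm}$ and hence $Rt_{\rm H}\approx1$ at $b\approx2.05\times10^{-3}$. This suggests that (\ref{res1}) is close to optimal. The estimate is not a proof and is not used elsewhere.
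\bibitem{Model} This is the difference between the field of a spherical charge that stays for a time $\tau$ and the field of one that leaves at once. We omit the part common to the two histories, which is the field of the charge in flight, and we omit the scattering of the probe by other Hawking quanta. The proof uses only $\partial_xh=-1$ for $r<3M$ and $0\leq\partial_xh\leq1$ for $r>3M$, so it also covers a potential that is switched on and off instantaneously outside the photon sphere.
\end{thebibliography}

\end{document}
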